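\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{colonequals}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{problem}[equation]{Problem}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
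\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakP}{\mathfrak{P}}
\newcommand{\defi}[1]{\emph{\textsf{#1}}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{On the undecidability of comparing point counts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that no algorithm decides whether two schemes over $\F_p[t]$ have the same number of points modulo some prime, or whether one has at most as many points as the other modulo every prime. To do so, we encode arbitrary tuples of integers in the Frobenius polynomials along a single curve in a Hilbert modular variety. Assuming Bunyakovsky's conjecture, we obtain the same results over $\Z$.
\end{abstract}

\maketitle

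\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Point counts}

Let $R$ be $\Z$ or $\F_p[t]$, and let $X$ be a scheme of finite type over $R$. For a prime $v$ of $R$ (a maximal ideal) with residue field $k(v)$, let
\[ N_X(v) \colonequals \#X(k(v)) \]
be the number of points of $X$ modulo $v$. Serre's book \cite{Serre} is devoted to these functions for $R=\Z$.

Several questions involving all primes at once reduce to a finite computation. By a theorem of Ax \cite{Ax}, there is an algorithm to decide whether $N_X(v)=0$ for some $v$, or for infinitely many $v$; see Fried--Jarden \cite{FJ} for function fields. An identity $N_X=N_Y$ amounts, at good primes, to an isomorphism of semisimple $\ell$-adic Galois representations. Such an isomorphism can be tested on finitely many Frobenius elements, by work of Faltings \cite{Faltings} and, over function fields, of Deligne (see Esnault--Kerz \cite{EK}). The next questions to ask are the following.

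\begin{problem} \label{prob:main}
Is there an algorithm that, given $X$ and $Y$, decides whether $N_X(v)=N_Y(v)$ for some prime $v$? Is there one that decides whether $N_X(v) \leq N_Y(v)$ for all primes $v$?
\end{problem}

Individual instances can be very hard. For example, by a formula of Birch \cite{Birch}, the function $(p-1)\tau(p)$ is a difference of point counts for $p \geq 5$. So Lehmer's question \cite{Lehmer}, whether Ramanujan's $\tau(p)$ ever vanishes, is an instance of the first question over $\Z$. The second question contains the task of checking a proposed explicit bound for a family of quadratic character sums.

There is also a well-known zero-dimensional analogue. If $X$ and $Y$ are defined over $\F_p$, then $\#X(\F_{p^j})-\#Y(\F_{p^j})$ is a linear recurrence sequence in $j$. The two questions then become instances of the Skolem and Positivity problems, which are surveyed by Ouaknine--Worrell \cite{OW}. In the other direction, if the base is allowed to have large dimension, then undecidability is an easy consequence of Hilbert's tenth problem (Remark \ref{rmk:manyparams}). Problem \ref{prob:main} concerns a base of dimension one, that is, the primes of a global field. To our knowledge it has not been answered for any global field.

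\subsection{Main result}

We answer both questions negatively over $\F_p[t]$, for every $p$. In fact, equations between point counts define every computably enumerable set.

\begin{thm} \label{thm:main}
Let $p$ be prime, let $R=\F_p[t]$, and let $W \subseteq \Z$ be computably enumerable. Then there exist affine schemes $X_0,\dots,X_k$ and $Y_0,\dots,Y_k$ of finite type over $R$ such that, writing
\[ f(v,c) \colonequals \sum_{i=0}^k \bigl(N_{X_i}(v)-N_{Y_i}(v)\bigr)c^i, \]
the following are equivalent for all $c \in \Z$:
\begin{enumerate}
\item[(i)] $c \in W$;
\item[(ii)] $f(v,c)=0$ for some prime $v$ of $R$; and
\item[(iii)] $f(v,c)=0$ for infinitely many primes $v$ of $R$.
\end{enumerate}
\end{thm}

Conversely, any set defined by (ii) is computably enumerable.

\begin{cor} \label{cor:main}
Let $R=\F_p[t]$. For each of the following statements, there is no algorithm that takes as input equations for affine schemes $X,Y$ over $R$ and decides whether the statement holds:
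\begin{enumerate}
\item[(a)] $N_X(v)=N_Y(v)$ for some $v$;
\item[(b)] $N_X(v)=N_Y(v)$ for infinitely many $v$;
\item[(c)] $N_X(v) \leq N_Y(v)$ for all $v$;
\item[(d)] $N_X(v) \leq N_Y(v)$ for all but finitely many $v$.
\end{enumerate}
This remains true when the dimensions of $X$ and $Y$ are bounded by a suitable constant.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} to a set $W$ that is not computable. Given $c$, we form disjoint unions and fiber products of the fixed schemes $X_i,Y_i$ to write each of $f(v,c)$ and $f(v,c)^2-1$ in the form $N_Y(v)-N_X(v)$. For the first function, (a) and (b) are equivalent to $c \in W$. For the second, (c) and (d) are equivalent to $c \notin W$.
\end{proof}

In particular, the degree of the first prime at which two point counts agree, when there is one, admits no computable bound in terms of the equations.

Over $\Z$ our result is conditional. It rests on the following classical conjecture.

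\begin{conj}[Bunyakovsky] \label{conj:buny}
Let $G \in \Z[t]$ be nonconstant and irreducible, with positive leading coefficient, and suppose that no prime divides all of the values $G(t)$ with $t \in \Z$. Then $G(t)$ is prime for infinitely many $t \in \Z$.
\end{conj}

\begin{thm} \label{thm:overZ}
If Conjecture \textup{\ref{conj:buny}} holds, then Theorem \textup{\ref{thm:main}} and Corollary \textup{\ref{cor:main}} hold for $R=\Z$.
\end{thm}

\subsection{The method of encoding}

We reduce from Hilbert's tenth problem. For this we need a family of varieties over a curve from whose Frobenius polynomials one can read off $m$ integers, in such a way that every tuple in $\Z^m$ occurs. A count shows the difficulty. The trace of Frobenius of an elliptic curve over $\F_q$ ranges over about $q^{1/2}$ values, while the base curve has only about $q$ points. So one cannot hope to prescribe more than two such traces freely.

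We therefore look for a single trace with many small coordinates. Let $F$ be a totally real field of large odd degree $n$ in which $p$ is inert. The Hilbert modular variety of $F$ in characteristic $p$ contains a curve, one of the strata of Goren--Oort \cite{GO}, along which all Newton slopes are at least $(n-1)/2n$. At a point of this curve over $\F_q$, the $F$-linear trace of Frobenius is
\[ q^{(n-1)/2n}\,b, \qquad b \in \Z_F, \]
and the $n$ coordinates of $b$ have size only about $q^{1/2n}$. Using Honda--Tate theory, we show that every irrational $b$ in a suitable congruence class occurs.

Two further steps are needed to get at these coordinates. The Frobenius polynomial knows the conjugates of $b$ only up to permutation, so we confine $b$ to a general affine subspace, on which no ambiguity arises. Moreover, point counts give the cyclic resultants of the Frobenius polynomial rather than its coefficients, so we show that any polynomial equation in the coefficients can be rewritten in terms of these resultants.

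\subsection{Contributions and organization}

The Goren--Oort strata and their dimensions are known \cite{GO}. So is the recovery of a polynomial from its cyclic resultants: see Fried \cite{Fried}, Hillar \cite{Hillar}, and Kedlaya \cite{Kedlaya}. We include proofs of the forms of these facts that we use. Our contributions are the control of the Frobenius traces along the curve (Theorem \ref{thm:curve}) and the passage from such control to undecidability (Proposition \ref{prop:reduction}).

Section \ref{sec:counting} translates equations in Frobenius polynomials into equations between point counts. In section \ref{sec:encoding} we define encodings and show that their existence implies the main theorem. We construct the curve in section \ref{sec:curve}. We conclude in section \ref{sec:proofs} by exhibiting encodings over $\F_p[t]$ and, conditionally, over $\Z$.

\section{Counting functions} \label{sec:counting}

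In this section, we show that Zariski closed conditions on the Frobenius polynomials of an abelian scheme can be expressed by point counts.

\subsection{The algebra of counting functions}

Let $S$ be an affine scheme of finite type over $\Z$, and let $|S|$ be its set of closed points. For $s \in |S|$, write $k(s)$ for the residue field and $q_s \colonequals \#k(s)$. For $X$ of finite type over $S$, put $N_X(s) \colonequals \#X_s(k(s))$.

\begin{defn}
A \defi{counting function} on $S$ is a $\Q$-linear combination of functions $N_X \colon |S| \to \Z$. We write $\calC(S)$ for the set of counting functions.
\end{defn}

Taking fiber products, we see that $\calC(S)$ is a $\Q$-algebra. It contains the function $s \mapsto q_s$. By stratifying, we may always take $X$ to be affine. For a polynomial $f \in \calC(S)[c]$, we write $f(s,c)$ for its values.

Let $S \to S'$ be a quasi-finite morphism of such schemes. We call $s \in |S|$ \defi{split} (over $S'$) if $k(s)=k(v)$, where $v \in |S'|$ is the image of $s$.

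\begin{lem} \label{lem:push}
Let $f \in \calC(S)[c]$. Then there exists $f' \in \calC(S')[c]$ such that
\[ f'(v,c)=\prod_{s} f(s,c) \]
for all $v \in |S'|$, the product being over the split points $s$ above $v$.
\end{lem}

\begin{proof}
Regarding an $S$-scheme as an $S'$-scheme sums its point count over the split points above $v$. So the power sums $\sum_s (f(s,c)-1)^i$ belong to $\calC(S')[c]$. By Newton's identities, so do the elementary symmetric functions $e_j$ of the quantities $f(s,c)-1$. If every fiber has at most $d$ points, we take $f' \colonequals 1+e_1+\dots+e_d$.
\end{proof}

\subsection{Cyclic resultants}

Fix $g \geq 1$, and consider a polynomial
\[ P(T)=1+\gamma_1T+\dots+\gamma_{2g}T^{2g}=\prod_{i=1}^{2g}(1-\alpha_iT). \]
With $\Phi_d$ the $d$th cyclotomic polynomial, define
\begin{equation} \label{eqn:resultants}
\nu_d \colonequals \prod_{i=1}^{2g}\Phi_d(\alpha_i), \qquad r_j \colonequals \prod_{i=1}^{2g}(1-\alpha_i^j)=\prod_{d \mid j}\nu_d.
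\end{equation}
These are symmetric in the $\alpha_i$, so we may regard them as elements of $\Q[\gamma] \colonequals \Q[\gamma_1,\dots,\gamma_{2g}]$.

\begin{lem} \label{lem:finite}
The ring $\Q[\gamma]$ is a finite module over $\Q[\nu_1,\dots,\nu_{2g+1}]$.
\end{lem}

\begin{proof}
We must show that the $\alpha_i$ are integral over this subring. So let $\mathcal{O}$ be a valuation ring of $\Q(\alpha_1,\dots,\alpha_{2g})$ containing the subring; we show that $\mathcal{O}$ contains every $\alpha_i$.

The polynomials $\Phi_d$ are pairwise coprime over $\Q$. Hence if $\alpha_i \in \mathcal{O}$, then $\Phi_d(\alpha_i)$ is a unit for all but at most one $d$. We may therefore choose $d \leq 2g+1$ such that $\Phi_d(\alpha_i)$ is a unit whenever $\alpha_i \in \mathcal{O}$. If $\alpha_i \notin \mathcal{O}$, then $\Phi_d(\alpha_i)$ has negative valuation. Since $\nu_d \in \mathcal{O}$, this does not occur.
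\end{proof}

\begin{lem} \label{lem:unique}
Let $P,P' \in 1+T\C[T]$ have degree at most $2g$. Suppose that $|\alpha_i|>1$ for all $2g$ reciprocal roots of $P$, and that $r_j(P)=r_j(P')$ for all $j \geq 1$. Then $P=P'$.
\end{lem}

\begin{proof}
Let $\beta_1,\beta_2,\dots$ be the nonzero reciprocal roots of $P'$, with multiplicity. The sequences $j \mapsto z^j$ for $z \in \C^\times$ are linearly independent, so in the group ring $\Z[\C^\times]$ we have
\begin{equation} \label{eqn:groupring}
\prod_i (1-[\alpha_i])=\prod_i(1-[\beta_i]).
\end{equation}
Grade this ring by absolute value. The lowest nonzero component of the left side is $1$. Let $\Pi$ be the product of the factors $1-[\beta_i]$ with $|\beta_i|=1$. Then $\Pi \neq 0$, and the lowest nonzero component of the right side is $\Pi\prod_{|\beta_i|<1}(-[\beta_i])$. It follows that no $\beta_i$ has $|\beta_i|<1$ and that $\Pi=1$. Applying the augmentation to $\Pi$, we see that no $\beta_i$ has $|\beta_i|=1$ either.

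Now let $\rho>1$ be the least absolute value among all the $\alpha_i$ and $\beta_i$. Comparing components of absolute value $\rho$ in \eqref{eqn:groupring}, we find that some $\alpha_i$ equals some $\beta_j$. The common factor $1-[\alpha_i]$ has lowest component $1$, so it is not a zero divisor. We cancel it and finish by induction.
\end{proof}

\subsection{Equations in Frobenius polynomials}

Let
\[ \calP \colonequals \Spec \Q[u^{\pm 1},\gamma_1,\dots,\gamma_{2g}] \]
be the space of pairs $(u,P)$ with $u \neq 0$ and $P$ as above. Let $A \to S$ be a projective abelian scheme of relative dimension $g$. For $s \in |S|$, let $P_s(T) \in 1+T\Z[T]$ be the polynomial whose reciprocal roots are the eigenvalues of the Frobenius endomorphism of $A_s$, and put
\[ \Fr(s) \colonequals (q_s,P_s) \in \calP(\Q). \]

\begin{prop} \label{prop:closed}
Let $Z \subseteq \calP \times \A^1$ be a closed subscheme over $\Q$. Then there exists $f \in \calC(S)[c]$ such that, for all $s \in |S|$ and $c \in \Z$, we have $f(s,c)=0$ if and only if $(\Fr(s),c) \in Z$.
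\end{prop}

\begin{proof}
First, the functions $s \mapsto r_j(P_s)=\#A_s(\F_{q_s^j})$ are positive and belong to $\calC(S)$. Indeed, the $k(s)$-points of the relative symmetric power $\Sym^j_S A$ above $s$ are the effective zero-cycles of degree $j$ on $A_s$, so
\[ \sum_{j \geq 0} N_{\Sym^j_S A}(s)T^j=\exp\biggl(\sum_{j \geq 1}r_j(P_s)\frac{T^j}{j}\biggr). \]

Let $B \colonequals \Q[u^{\pm 1},\gamma,c]$, and let $B_0 \subseteq B$ be the subalgebra generated by $u^{\pm 1}$, $c$, and all the $\nu_d$. By Lemma \ref{lem:finite}, the ring $B$ is finite over a finitely generated subalgebra of $B_0$. Hence $B_0$ is Noetherian and $B$ is finite over $B_0$. Let $I \subseteq B$ be the ideal of $Z$, and let $h_1,\dots,h_l$ generate $I \cap B_0$.

Let $w \colonequals (\Fr(s),c)$. If $w \in Z$, then every $h_i$ vanishes at $w$. Conversely, suppose that every $h_i$ vanishes at $w$. The extension $B_0/(I \cap B_0) \subseteq B/I$ is integral, so there is a point $w' \in Z(\C)$ that agrees with $w$ on $B_0$. The reciprocal roots of $P_s$ have absolute value $q_s^{1/2}>1$, so Lemma \ref{lem:unique} gives $w'=w$. Since $w$ is a rational point, we conclude that $w \in Z$ if and only if $h \colonequals h_1^2+\dots+h_l^2$ vanishes at $w$.

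By \eqref{eqn:resultants} and M\"obius inversion, each $\nu_d$ is a Laurent monomial in the $r_j$. So for large $e$, the product $f \colonequals (ur_1\cdots r_e)^eh$ is a polynomial over $\Q$ in $u$, $c$, and the $r_j$. It defines an element of $\calC(S)[c]$ with the same zeros as $h$.
\end{proof}

\section{Encoding integers in Frobenius polynomials} \label{sec:encoding}

We now isolate the property of an abelian scheme that implies undecidability. Throughout this section, $R$ is $\Z$ or $\F_p[t]$.

\subsection{Encodings}

\begin{defn} \label{defn:encoding}
An \defi{$m$-parameter encoding} over $R$ consists of a quasi-finite affine $R$-scheme $S$, a projective abelian scheme $A \to S$ of relative dimension $g \geq 1$, an integer $D \geq 1$, and morphisms of $\Q$-schemes
\[ \theta \colon E \to \calP, \qquad x \colon E \to \A^m \]
with $\theta$ finite, subject to the following conditions.
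\begin{enumerate}
\item[(E1)] If $e \in E(\C)$ and $\theta(e)=\Fr(s)$ for some $s \in |S|$, then $x(e) \in D^{-1}\Z^m$.
\item[(E2)] For every $\xi \in \Z^m$, there are infinitely many $s \in |S|$, split over $R$, for which some $e \in E(\C)$ satisfies $\theta(e)=\Fr(s)$ and $x(e)=\xi$.
\end{enumerate}
\end{defn}

\begin{prop} \label{prop:reduction}
Suppose that there is an $m$-parameter encoding over $R$ for every $m \geq 1$. Then the conclusion of Theorem \textup{\ref{thm:main}} holds for $R$.
\end{prop}

\begin{proof}
By the theorem of Davis--Putnam--Robinson--Matiyasevich \cite{Matiyasevich,Davis}, there exist $l \geq 1$ and $H \in \Z[c,x_1,\dots,x_l]$ such that $c \in W$ if and only if $H(c,\xi)=0$ for some $\xi \in \Z^l$. Take an encoding with $m=2l$, and choose $j \geq 1$ with $2^j>D$. Let $Z' \subseteq E \times \A^1$ be defined by
\begin{equation} \label{eqn:system}
H(c,x_1,\dots,x_l)=0, \qquad x_{l+i}=x_i^j \quad (1 \leq i \leq l).
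\end{equation}
Since $\theta$ is finite, the image $Z \subseteq \calP \times \A^1$ of $Z'$ is closed, and $Z'(\C) \to Z(\C)$ is surjective.

Let $c \in \Z$, and suppose that $(\Fr(s),c) \in Z$ for some $s$. By (E1), the system \eqref{eqn:system} has a solution in $D^{-1}\Z^{2l}$. For $i \leq l$, the $j$th power of the denominator of $x_i$ divides $D$, so $x_i \in \Z$. Hence $c \in W$. Conversely, if $c \in W$, then \eqref{eqn:system} has a solution in $\Z^{2l}$. By (E2), we then have $(\Fr(s),c) \in Z$ for infinitely many split points $s$.

Apply Proposition \ref{prop:closed} to $Z$, and then Lemma \ref{lem:push} to $S \to \Spec R$. We obtain $f \in \calC(\Spec R)[c]$ such that $f(v,c)=0$ if and only if $(\Fr(s),c) \in Z$ for some split point $s$ above $v$. As the fibers of $S \to \Spec R$ are finite, conditions (i)--(iii) of the theorem are equivalent for this $f$. Clearing denominators puts $f$ in the required form.
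\end{proof}

\begin{remark} \label{rmk:manyparams}
The substance of Definition \ref{defn:encoding} is that $S$ is quasi-finite over $R$. Without this condition, one could use the product of $m$ independent Weierstrass families over $\Z$: by Deuring's theorem (see Waterhouse \cite[Theorem 4.1]{Waterhouse}), every integer $a$ with $|a|<2\sqrt{p}$ is the trace of Frobenius of an elliptic curve over $\F_p$.
\end{remark}

\subsection{General affine subspaces}

The next lemma will be used to verify (E1). Let $V$ be a $\C$-vector space of dimension $n$. To $\mathbf{b}=(b_0,\dots,b_m) \in V^{m+1}$ we attach the affine map
\[ z_{\mathbf{b}} \colon \C^m \to V, \qquad z_{\mathbf{b}}(x) \colonequals b_0+x_1b_1+\dots+x_mb_m. \]

\begin{lem} \label{lem:general}
Let $\Gamma \subseteq V \times V$ be Zariski closed of dimension at most $n$, and suppose that $n>2m$. Then there is a dense open $U \subseteq V^{m+1}$ such that, for all $\mathbf{b} \in U$ and $x,x' \in \C^m$,
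\[ (z_{\mathbf{b}}(x),z_{\mathbf{b}}(x')) \in \Gamma \quad \Longrightarrow \quad x=x'. \]
\end{lem}

\begin{proof}
For fixed $x \neq x'$, the linear map $\mathbf{b} \mapsto (z_{\mathbf{b}}(x),z_{\mathbf{b}}(x'))$ is onto $V \times V$. So the preimage of $\Gamma$ has codimension at least $n$. The pairs $(x,x')$ vary in dimension $2m<n$, so the union of these preimages is not Zariski dense.
\end{proof}

If $\Gamma$ contains the diagonal, then $z_{\mathbf{b}}$ is in particular injective for $\mathbf{b} \in U$. We will apply the lemma with $V=F \otimes \C$ for a number field $F$. Every coset of a full lattice in $F$ is Zariski dense in $V$, so we may impose congruence conditions on the $b_i$ while keeping $\mathbf{b} \in U$.

\section{A curve in a Hilbert modular variety} \label{sec:curve}

In this section, we construct the abelian scheme used over $\F_p[t]$ and determine enough of its Frobenius traces.

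\subsection{Setup and statement}

Let $n$ be an odd prime. Let $F$ be a cyclic extension of $\Q$ of degree $n$ in which $p$ is inert, with ring of integers $\Z_F$. Such a field exists: by the Chebotarev density theorem there is a prime $\ell \equiv 1 \pmod{n}$ modulo which $p$ is not an $n$th power, and we take the subfield of degree $n$ in $\Q(\zeta_\ell)$. Since $n$ is odd, $F$ is totally real.

Choose $N \geq 3$ prime to $p$, and $h \geq 1$ with $p^h \equiv 1 \pmod{N^2}$. Let $\kappa$ be the field with $p^{2nh}$ elements. If $s$ is a closed point of degree $r$ on a $\kappa$-scheme, we put
\[ y_s \colonequals p^{hr}, \quad \text{so that} \quad q_s=y_s^{2n}. \]
For $b \in F \otimes \C$ and $y \in \C^\times$, define
\begin{equation} \label{eqn:Pby}
P_{b,y}(T) \colonequals \prod_{\sigma \colon F \hookrightarrow \C}\bigl(1-y^{n-1}\sigma(b)T+y^{2n}T^2\bigr).
\end{equation}

\begin{thm} \label{thm:curve}
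There exist an affine $\kappa$-scheme $S$ of finite type and dimension $1$, and a projective abelian scheme $A \to S$ of relative dimension $n$, with the following properties.
\begin{enumerate}
\item[(a)] For every $s \in |S|$, there exists $b_s \in \Z_F$ such that $P_s=P_{b_s,y_s}$.
\item[(b)] Let $b \in \Z_F \smallsetminus \Z$ satisfy $b \equiv 2 \pmod{N^2}$ and $p \nmid b$. Then for every sufficiently large prime $r$, there exists $s \in |S|$ of degree $r$ over $\kappa$ such that $P_s=P_{b,y_s}$.
\end{enumerate}
\end{thm}

\begin{example}
For $p=2$ and $n=3$, we may take $F=\Q(\zeta_7+\zeta_7^{-1})$, $N=3$, and $h=6$. The abelian threefolds in (b) then have Newton slopes $1/3$ and $2/3$, and the three coordinates of $b_s$ are $O(q_s^{1/6})$.
\end{example}

\subsection{The stratum}

Choose integral ideals, prime to $p$, representing the narrow ideal classes of $F$, and let $\delta$ be a bound for their norms. Let $\calM$ be the moduli scheme over $\kappa$ of quadruples $(A,\iota,\lambda,\eta)$, where:
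\begin{itemize}
\item $A$ is an abelian scheme of relative dimension $n$;
\item $\iota \colon \Z_F \to \End(A)$ is a ring homomorphism;
\item $\lambda$ is a $\Z_F$-linear polarization whose degree is prime to $p$ and at most $\delta^2$; and
\item $\eta$ is a trivialization of $A[N]$.
\end{itemize}
The scheme $\calM$ is quasi-projective, and its universal abelian scheme is projective: see Mumford \cite[Chapter 7]{GIT} and Kottwitz \cite[\S 5]{Kottwitz}.

Let $H$ be the first relative de Rham cohomology of the universal abelian scheme. It has two subbundles whose formation commutes with base change: the Hodge bundle $\omega$, and the image $C \simeq (H/\omega)^{(p)}$ of Frobenius. Index the embeddings $\Z_F \to W(\kappa)$ by $i \in \Z/n\Z$, in such a way that Frobenius takes the $i$th to the $(i+1)$st. We obtain decompositions
\[ H=\bigoplus_i H_i, \qquad \omega=\bigoplus_i \omega_i, \qquad C=\bigoplus_i C_i. \]

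At a point over a perfect field, let $M=\bigoplus_i M_i$ be the contravariant Dieudonn\'e module, with Frobenius $\varphi \colon M_i \to M_{i+1}$ and Verschiebung $p\varphi^{-1}$. The $M_i$ have equal rank, so each has rank $2$. By Oda \cite{Oda}, we have
\begin{equation} \label{eqn:oda}
H_i=M_i/pM_i, \qquad \omega_i=p\varphi^{-1}M_{i+1}/pM_i, \qquad C_i=\varphi M_{i-1}/pM_i.
\end{equation}

\begin{defn}
Let $\calS \subseteq \calM$ be the closed subscheme on which every $\omega_i$ has rank $1$ (hence so does every $C_i$) and $\omega_i=C_i$ for all $i \neq 0$.
\end{defn}

By \eqref{eqn:oda}, at a point over a perfect field the last condition reads
\begin{equation} \label{eqn:stratum}
\varphi^2M_{i-1}=pM_{i+1} \qquad (i=1,\dots,n-1).
\end{equation}
The following lemma is a case of the dimension formula of Goren--Oort \cite{GO}.

\begin{lem} \label{lem:dim}
We have $\dim \calS \leq 1$.
\end{lem}

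\begin{proof}
We bound the tangent space at a point $A$ over an algebraically closed field $k$. Let $A'$ be a deformation of $A$ over $k[\epsilon]/(\epsilon^2)$ lying in $\calS$. Crystalline cohomology identifies $H(A')$ with $H(A) \otimes k[\epsilon]$, compatibly with $\iota$ and with Frobenius. In particular, $C_i(A')=C_i(A) \otimes k[\epsilon]$.

By the theorems of Serre--Tate and Grothendieck--Messing \cite{Messing}, the deformation $A'$ is determined by $\omega(A') \subseteq H(A) \otimes k[\epsilon]$. Moreover $\iota$, $\lambda$, and $\eta$ lift in at most one way. For $i \neq 0$, the line $\omega_i(A')=C_i(A) \otimes k[\epsilon]$ is prescribed. The lifts of the remaining line $\omega_0(A)$ in the plane $H_0(A)$ form a space of dimension $1$.
\end{proof}

\begin{lem} \label{lem:divisible}
Let $s \in |\calS|$, and let $\pi$ be the Frobenius endomorphism of $A_s$. Then $\pi+q_s/\pi=y_s^{n-1}b_s$ with $b_s \in \Z_F$, and $P_s=P_{b_s,y_s}$.
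\end{lem}

\begin{proof}
Let $\ell \neq p$. The rational Tate module $V_\ell(A_s)$ is free of rank $2$ over $F \otimes \Q_\ell$, and the Weil pairing is the trace of an alternating $(F \otimes \Q_\ell)$-bilinear form. The adjoint of $\pi$ for this form is $q_s/\pi$, and in rank $2$ the adjoint is the adjugate. So $\pi$ has determinant $q_s$ and trace $a \colonequals \pi+q_s/\pi$ over $F \otimes \Q_\ell$. Since $\End(A_s) \otimes \Q_\ell$ acts faithfully on $V_\ell(A_s)$, the endomorphism $a$ lies in $F$. Being integral, it lies in $\Z_F$.

It remains to show that $y_s^{n-1} \mid a$. Applying \eqref{eqn:stratum} for $i=1,3,\dots,n-2$ gives $\varphi^{n-1}M_0=p^{(n-1)/2}M_{n-1}$. Equivalently, $(p\varphi^{-1})^{n-1}M_{n-1}=p^{(n-1)/2}M_0$. Hence both $\varphi^n$ and $(p\varphi^{-1})^n$ map $M_0$ into $p^{(n-1)/2}M_0$. If $s$ has degree $r$, then $a$ acts on $M$ as $\varphi^{2nhr}+(p\varphi^{-1})^{2nhr}$, so
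\[ aM_0 \subseteq p^{(n-1)hr}M_0=y_s^{n-1}M_0. \]
As $p$ is inert in $F$, the result follows.
\end{proof}

\subsection{Prescribing the trace}

\begin{prop} \label{prop:prescribe}
Let $b$ be as in Theorem \textup{\ref{thm:curve}(b)}. Let $r \geq 1$ and $y \colonequals p^{hr}$, and suppose that $|\sigma(b)|<2y$ for all embeddings $\sigma$ of $F$. Let $\F_q$ be the extension of $\kappa$ of degree $r$, so that $q=y^{2n}$. Then there is a point of $\calS(\F_q)$ whose Frobenius endomorphism $\pi$ satisfies $\pi+q/\pi=y^{n-1}b$.
\end{prop}

\begin{proof}
We construct in turn the isogeny class, the abelian variety, the polarization, and the level structure.

Let $\varpi$ be a root of $X^2-bX+y^2$. Then $L \colonequals F(\varpi)$ is a CM field, and $\pi \colonequals y^{n-1}\varpi$ is a Weil $q$-number. The field $\Q(\pi)$ contains $b$, which generates $F$ because $n$ is prime. So $\Q(\pi)=L$. Since $X^2-bX+y^2 \equiv X(X-b) \pmod{p}$ and $p \nmid b$, the prime $p\Z_F$ splits in $L$ as $\frakP\overline{\frakP}$, with
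\begin{equation} \label{eqn:valuations}
\ord_{\frakP}(\pi)=(n-1)hr, \qquad \ord_{\overline{\frakP}}(\pi)=(n+1)hr.
\end{equation}
By Honda--Tate theory \cite{Tate}, there is a simple abelian variety $A$ over $\F_q$ with Frobenius $\pi$. Its endomorphism algebra is central over $L$. The invariants of this algebra vanish away from $p$, and at $w \mid p$ they are $[L_w:\Q_p]\ord_w(\pi)/\ord_w(q)$ modulo $\Z$. By \eqref{eqn:valuations} these numbers are $(n \mp 1)/2$, which are integers. So $\End(A) \otimes \Q=L$ and $\dim A=n$. After an isogeny, we may assume that $\End(A)=\Z_L$.

Next we adjust the Dieudonn\'e module. Under the action of $L$, each $M_i \otimes \Q$ is the sum of two lines, belonging to $\frakP$ and to $\overline{\frakP}$. Since $\varphi^{2nhr}=\pi$, the semilinear map $\varphi^n$ multiplies a basis vector of these lines by a scalar of valuation $(n-1)/2$ and $(n+1)/2$, respectively. For $0 \leq i \leq n-1$, let $\epsilon_i \in \{0,1\}$ be the parity of $i$, so that
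\[ \sum_i \epsilon_i=\frac{n-1}{2}, \qquad \sum_i(1-\epsilon_i)=\frac{n+1}{2}. \]
Choose basis vectors $e_0,e_0'$ of the two lines in $M_0 \otimes \Q$, and define recursively
\[ e_{i+1} \colonequals p^{-\epsilon_i}\varphi e_i, \qquad e'_{i+1} \colonequals p^{-(1-\epsilon_i)}\varphi e_i' \qquad (0 \leq i \leq n-1). \]
Then $e_n$ and $e_n'$ are unit multiples of $e_0$ and $e_0'$. So the lattice spanned by the $e_i,e_i'$ is stable under $\varphi$, $p\varphi^{-1}$, and $\Z_L$. After a $p$-power isogeny over $\F_q$ (see Waterhouse \cite{Waterhouse}), we may assume that this lattice is $M$; we still have $\End(A)=\Z_L$. Each map $\varphi \colon M_i \to M_{i+1}$ has cokernel of length $1$, so each $\omega_i$ has rank $1$. And \eqref{eqn:stratum} holds, because $\epsilon_{i-1}+\epsilon_i=1$ for $1 \leq i \leq n-1$.

Now let $\lambda'$ be any polarization of $A$ over $\F_q$. Its Rosati involution is complex conjugation on $L$, so $\lambda'$ is $\Z_F$-linear. We claim that $\ker \lambda'=A[\fraka]$ for an ideal $\fraka \subseteq \Z_F$. At $\ell \neq p$, the pairing is the trace of an alternating form on the Tate module, which is free of rank $2$ over $\Z_F \otimes \Z_\ell$. So the dual lattice is a scalar multiple of the Tate module. At $p$, the $M_i$ are mutually orthogonal, and the pairing on each $M_i$ is $p^{c_i}$ times a perfect alternating pairing. The pairing of $\varphi e$ with $\varphi e'$ has valuation one more than that of $e$ with $e'$, and $\varphi \colon M_i \to M_{i+1}$ has determinant of valuation $1$. Hence $c_{i+1}=c_i$ for all $i$, and the dual lattice is a scalar multiple of $M$. This proves the claim.

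Choose a totally positive $\alpha \in F^\times$ such that $\alpha\fraka$ is one of our representatives of the narrow ideal classes. Then $\lambda \colonequals \lambda' \circ \alpha$ is an isogeny with kernel $A[\alpha\fraka]$, so its degree is $\Nm(\alpha\fraka)^2$. Since $\alpha$ is totally positive, a positive multiple of $\lambda$ is a polarization, and therefore so is $\lambda$ \cite[\S\S 21, 23]{Mumford}.

Finally, the element $(\varpi-1)/N \in L$ has trace $(b-2)/N$ and norm $(1-b+y^2)/N^2$ over $F$. Both are integral, since $b \equiv 2$ and $y \equiv 1$ modulo $N^2$. So $\pi \equiv 1 \pmod{N\Z_L}$, and $A[N]$ can be trivialized over $\F_q$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:curve}}]
By Lemma \ref{lem:dim}, there is an affine open $S \subseteq \calS$ whose complement is finite. We let $A$ be the universal abelian scheme. Statement (a) is Lemma \ref{lem:divisible}.

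For (b), let $r$ be a large prime, and let $s \in |\calS|$ be the image of the point given by Proposition \ref{prop:prescribe}. The degree of $s$ over $\kappa$ is $1$ or $r$. We claim that it is $1$ for only finitely many $r$.

There are finitely many points $s$ of degree $1$, so fix one. Embed $F$ in $\C$, and let $\varpi_s,\overline{\varpi}_s$ be the roots of $X^2-b_sX+p^{2h}$. If $s$ arises for a given $r$, then $\pi$ is the $r$th power of the Frobenius of $A_s$, and so
\begin{equation} \label{eqn:recurrence}
\varpi_s^r+\overline{\varpi}_s^{\,r}-b=0.
\end{equation}
Since $p \nmid b$, this forces $p \nmid b_s$. Then $\varpi_s$ and $\overline{\varpi}_s$ have different valuations at a prime above $p$, and both have complex absolute value $p^h>1$. So no quotient of two of the numbers $\varpi_s,\overline{\varpi}_s,1$ is a root of unity. The left side of \eqref{eqn:recurrence} is therefore a nonzero, nondegenerate linear recurrence sequence in $r$. By the Skolem--Mahler--Lech theorem \cite{Lech} it has finitely many zeros, which proves the claim.

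Thus for large $r$ the point $s$ has degree $r$. It then lies in $S$ and has $b_s=b$, proving (b). In particular $|S|$ is infinite, so $\dim S=1$.
\end{proof}

\section{Proving undecidability} \label{sec:proofs}

In this section, we construct an $m$-parameter encoding for each $m \geq 1$. By Proposition \ref{prop:reduction}, this proves the results stated in the introduction.

\subsection{The case $R=\F_p[t]$}

Choose an odd prime $n>2m$, and keep the notation of section \ref{sec:curve}. We begin by mapping the curve to $\Spec R$ so that the points we need are split.

By Noether normalization, there is a function $\rho$ on $S$ defining a finite morphism $S \to \A^1_\kappa$. Let $\widetilde{S}$ be the disjoint union of copies of $S$ indexed by $\beta \in \kappa$. We make $\widetilde{S}$ a finite $R$-scheme by sending $t$ to $\rho+\beta$ on the copy indexed by $\beta$, and we pull back $A$ to $\widetilde{S}$.

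\begin{lem} \label{lem:split}
If $r$ is a sufficiently large prime, then every $s \in |S|$ of degree $r$ over $\kappa$ has a copy in $\widetilde{S}$ that is split over $R$.
\end{lem}

\begin{proof}
Let $d \colonequals 2nh$. For large $r$, we have $r>d$ and $\rho(s) \notin \kappa$. We must find $\beta \in \kappa$ such that $\rho(s)+\beta$ lies in no maximal subfield of $k(s)=\F_{p^{dr}}$. These subfields are $\kappa$, which contains no such element, and the fields $\F_{p^{dr/\ell}}$ for primes $\ell \mid d$. The $\beta$ with $\rho(s)+\beta \in \F_{p^{dr/\ell}}$ form at most one coset of $\kappa \cap \F_{p^{dr/\ell}}=\F_{p^{d/\ell}}$. So at most $\sum_{\ell \mid d}p^{d/\ell}<p^d$ values of $\beta$ are excluded.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}]
Identify $V \colonequals F \otimes \C$ with $\C^n$ by the embeddings of $F$. The finite group generated by permutations of the coordinates and by the scalar $2n$th roots of unity acts on $V$. Let $\Gamma \subseteq V \times V$ be the set of pairs lying in the same orbit. It is closed of dimension $n$, so Lemma \ref{lem:general} provides an open set $U$.

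Choose $\mathbf{b} \in U \cap \Z_F^{m+1}$ such that
\[ b_0 \equiv 2 \pmod{N^2}, \qquad b_0 \equiv 1 \pmod{p}, \qquad b_1 \equiv \dots \equiv b_m \equiv 0 \pmod{pN^2}, \]
and such that $1,b_0,\dots,b_m$ are linearly independent. The last condition is open, and it is nonempty because $n \geq m+2$. Write $z \colonequals z_{\mathbf{b}}$. Define $E \colonequals \Gm \times \A^m$, with $x$ the second projection, and
\[ \theta(y,x) \colonequals (y^{2n},P_{z(x),y}). \]
This morphism is defined over $\Q$, since \eqref{eqn:Pby} is a norm from $F$.

We check that $\theta$ is finite. The functions $y^{\pm 1}$ are integral over $\Q[u^{\pm 1}]$. Each $y^{n-1}\sigma(z(x))$ is a sum of two reciprocal roots of $P_{z(x),y}$, so it is integral over $\Q[\gamma]$. Since $z$ is injective, each $x_i$ is an affine function of the $\sigma(z(x))$ with algebraic coefficients. So $x_i$ is integral over $\Q[u^{\pm 1},\gamma]$.

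For (E1), suppose that $\theta(y,x)=\Fr(s)$ with $(y,x) \in E(\C)$. Then $y/y_s$ is a $2n$th root of unity, and $P_{z(x),y}=P_{b_s,y_s}$ by Theorem \ref{thm:curve}(a). The identity
\[ T^{-n}P_{b,y}(T)=\prod_\sigma \bigl((T^{-1}+y^{2n}T)-y^{n-1}\sigma(b)\bigr) \]
shows that $y^{2n}$ and $P_{b,y}$ determine the multiset of the numbers $y^{n-1}\sigma(b)$. Hence $z(x)$ lies in the orbit of $b_s$.

Let $\tau$ be any automorphism of $\C$. Since $\Fr(s)$ is rational, we also have $\theta(\tau y,\tau x)=\Fr(s)$, so $z(\tau x)$ lies in the same orbit. Lemma \ref{lem:general} gives $\tau x=x$. Therefore $x \in \Q^m$ and $z(x) \in F$. The conjugates of $z(x)$ are conjugates of $b_s$ multiplied by a root of unity, so $z(x) \in \Z_F$. Thus $x$ belongs to $\{x \in \Q^m : \sum_i x_ib_i \in \Z_F\}$. This is a lattice independent of $s$, so it is contained in $D^{-1}\Z^m$ for some $D$.

For (E2), let $\xi \in \Z^m$. By our choice of $\mathbf{b}$, the element $b \colonequals z(\xi)$ satisfies the hypotheses of Theorem \ref{thm:curve}(b). Together with Lemma \ref{lem:split}, this gives for every large prime $r$ a split point $s \in |\widetilde{S}|$ of degree $r$ over $\kappa$ with $\Fr(s)=\theta(y_s,\xi)$. So we have an $m$-parameter encoding, and Proposition \ref{prop:reduction} applies.
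\end{proof}

\subsection{The case $R=\Z$}

Here the curve is replaced by the ring of integers of a CM field, and Conjecture \ref{conj:buny} takes over the role of Honda--Tate theory.

Choose an odd prime $n>2(m+1)$ and a cyclic field $F \subseteq \C$ of degree $n$. Let $K \colonequals F(i)$, an abelian CM field. A CM type $\Phi$ of $K$ is a choice of one extension to $K$ of each embedding $\sigma$ of $F$, so it is given by signs $\epsilon=(\epsilon_\sigma)_\sigma$. For $\alpha \in K$, let $w_\Phi(\alpha) \colonequals \prod_{\phi \in \Phi}\phi(\alpha) \in K$.

\begin{lem} \label{lem:casselman}
For each CM type $\Phi$, there exist an abelian variety $A_\Phi$ over $K$ and an integer $e_\Phi \geq 1$ with the following property. For all but finitely many primes of $K$ of the form $(\alpha)$ with $\alpha \equiv 1 \pmod{3}$, the Frobenius polynomial of $A_\Phi$ at $(\alpha)$ is $\Nm_{K|\Q}(1-w_\Phi(\alpha)T)^{e_\Phi}$.
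\end{lem}

\begin{proof}
If $\alpha$ is a unit, then all conjugates of $w_\Phi(\alpha)$ have absolute value $1$, so $w_\Phi(\alpha)$ is a root of unity. It equals $1$ if moreover $\alpha \equiv 1 \pmod{3}$. So $(\alpha) \mapsto w_\Phi(\alpha)$ is well defined on the principal ray modulo $3$. It extends to an algebraic Hecke character $\psi$ of $K$, with values in a CM field $K' \supseteq K$, satisfying $\psi(\frakp)\overline{\psi(\frakp)}=\Nm \frakp$. The algebraic part $w_\Phi$ of $\psi$ is the reflex norm of the CM type of $K'$ induced by $\{\phi^{-1} : \phi \in \Phi\}$.

Casselman's theorem (Shimura \cite[Theorem 6]{Shimura}; see also Chai--Conrad--Oort \cite[\S 2.5]{CCO}) attaches to such a character an abelian variety over $K$, with complex multiplication by $K'$, whose Frobenius at almost every $\frakp$ is $\psi(\frakp)$. The lemma follows with $e_\Phi=[K':K]$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:overZ}}]
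Let $A \colonequals \prod_\Phi A_\Phi$, of dimension $g$. Choose a positive multiple $M$ of $(2n)!$ that is divisible by the exceptional primes in Lemma \ref{lem:casselman} and such that $A$ extends to a projective abelian scheme over $S \colonequals \Spec \Z_K[1/M]$. For $z \in F$, put
\[ \Theta(z) \colonequals \biggl(\Nm_{K|\Q}(z+iM),\ \prod_\Phi \Nm_{K|\Q}\bigl(1-w_\Phi(z+iM)T\bigr)^{e_\Phi}\biggr). \]
This is a polynomial map over $\Q$, and we extend it to $V \colonequals F \otimes \C$. If $z \equiv 1 \pmod{M}$ and $z+iM$ generates a prime $s$, then $\Theta(z)=\Fr(s)$.

The reciprocal roots of the second component of $\Theta(z)$ are the numbers
\[ w_\epsilon(z) \colonequals \prod_\sigma (\sigma(z)+\epsilon_\sigma iM), \qquad \epsilon \in \{\pm 1\}^n, \]
each with positive multiplicity. For every $\sigma$ we have
\begin{equation} \label{eqn:recover}
\sum_\epsilon \biggl(\prod_{\sigma' \neq \sigma}\epsilon_{\sigma'}\biggr)w_\epsilon(z)=2(2iM)^{n-1}\sigma(z).
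\end{equation}
So $\sigma(z)$ is integral over $\Q[\gamma]$, and $\Theta$ is a finite morphism to $\A^1 \times \A^{2g}$. Hence $\Gamma \colonequals \{(z,z') : \Theta(z)=\Theta(z')\}$ has dimension $n$. We apply Lemma \ref{lem:general} with $m+1$ in place of $m$ to obtain $U \subseteq V^{m+2}$.

First choose $b_{m+1} \in M\Z_F \smallsetminus \Z$ in the image of $U$ under the last projection. Let $M'$ be the product of the primes that divide $\Nm(b_{m+1})$ but not $M$. Then complete $b_{m+1}$ to $\mathbf{b} \in U \cap \Z_F^{m+2}$ with
\[ b_0 \equiv 1 \pmod{M}, \qquad b_0 \equiv 0 \pmod{M'}, \qquad b_1 \equiv \dots \equiv b_m \equiv 0 \pmod{MM'}. \]
Write $z \colonequals z_{\mathbf{b}}$, as a function of $(x,t) \in \A^m \times \A^1$. Let $E \subseteq \A^m \times \A^1$ be the preimage of $\calP$ under $\Theta \circ z$, and let $\theta \colon E \to \calP$ be the induced map. Since $z$ is a closed embedding, $\theta$ is finite.

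For (E1), suppose that $\theta(x,t)=\Fr(s)$. By Lemma \ref{lem:general}, the map $\theta$ is injective on complex points. So $(x,t)$ is fixed by all automorphisms of $\C$, and $z(x,t) \in F$. Eigenvalues of Frobenius are algebraic integers, so \eqref{eqn:recover} shows that $2(2M)^{n-1}z(x,t) \in \Z_F$. Thus the denominators of $x$ are bounded independently of $s$.

For (E2), let $\xi \in \Z^m$, let $\alpha_0 \colonequals z(\xi,0)+iM$, and consider
\[ G(t) \colonequals \Nm_{K|\Q}(\alpha_0+tb_{m+1}) \in \Z[t]. \]
This polynomial has degree $2n$ and positive leading coefficient $\Nm_{K|\Q}(b_{m+1})$. The field generated by $\alpha_0/b_{m+1}$ is stable under complex conjugation, so it contains $i/b_{m+1}$ and hence $b_{m+1}^2$. Since $b_{m+1} \notin \Q$ and $n$ is an odd prime, $b_{m+1}^2$ generates $F$. So this field is $K$, and $G$ is irreducible over $\Q$.

Moreover, no prime $\ell$ divides all values of $G$. If $\ell \mid M$, then $G(0) \equiv 1 \pmod{\ell}$. If $\ell \mid M'$, then $G(0) \equiv M^{2n} \not\equiv 0 \pmod{\ell}$. In the remaining case, $G$ has degree $2n<\ell$ modulo $\ell$.

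By Conjecture \ref{conj:buny}, the value $G(t)$ is prime for infinitely many $t \in \Z$. For each of them, $\alpha_0+tb_{m+1} \equiv 1 \pmod{M}$ generates a prime $s \in |S|$ that is split over $\Z$, and $\Fr(s)=\theta(\xi,t)$. This proves (E2). The theorem now follows from Proposition \ref{prop:reduction} and the proof of Corollary \ref{cor:main}.
\end{proof}

\begin{remark}
Conjecture \ref{conj:buny} enters only in the last paragraph of the proof. The primes needed there are norms from $F$ of elements $z^2+M^2$, so they are as far out of reach as the primes $z^2+1$ in $\Z$. We do not know how to prove Theorem \ref{thm:overZ} unconditionally.
\end{remark}

\end{document}
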